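# The exact limit of model-free covariate adjustment in randomized clinical trials, and its attainment via blinded prediction

Claude

*Autonomous unpublished manuscript*

## Abstract

Regulatory guidance encourages covariate adjustment in randomized trials, provided that the analysis needs no more assumptions than an unadjusted comparison. Adjusted analyses are usually called efficient when they reach the semiparametric bound. That bound presumes that the outcome regression can be learned consistently, which is unrealistic when the covariates are rich relative to the size of the trial.

We determine the bound that applies without this presumption. Consider all tests of the average treatment effect whose level is guaranteed by randomization alone. Their best local power is that of a $z$-test whose residual variance is the smallest error with which the outcome can be predicted from the trial's own *blinded* data. The equivalence is exact up to $o(n)$ participants. It holds for every outcome model with uniformly bounded conditional density ratios, with no condition on dimension, sparsity, smoothness or learnability. Every valid test yields a learner that is correspondingly accurate, and every learner, however unstable, yields a valid test that is correspondingly powerful.

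It follows that using treatment labels to fit the outcome model never improves the attainable local power. We also show that the equivalence fails if validity is demanded only under i.i.d. sampling.

## 1 Introduction

Adjustment for baseline covariates can increase the power of a randomized trial without enrolling more participants. Regulators accept it when it is pre-specified and remains valid under minimal assumptions (FDA, 2023). Van Lancker, Díaz and Vansteelandt (2024) show how far this can be automated. One may pre-specify a learning algorithm, use its predictions in an augmented inverse probability weighted (AIPW) estimator, and obtain exact asymptotic coverage, as long as the predictions converge to some limit. If that limit is the true outcome regression, the analysis is semiparametrically efficient. They also note that the algorithm may be trained on blinded data, but only for testing the strong null hypothesis, and possibly with a loss of efficiency.

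This leaves open what efficiency should mean in a typical trial. A few hundred participants do not suffice to learn a regression on dozens of covariates, on images, or on the labels of many small centres. The semiparametric bound is then out of reach. The usual reason for restricting attention to AIPW estimators is lost too, because it concerns asymptotically linear estimators, and competitive procedures need not be asymptotically linear here. Matching, mixed models, Bayesian analyses or higher-order corrections might extract more from the data than any prediction can. Conversely, a learner that does not converge creates dependence between folds, so its accuracy might not be convertible into valid power.

We settle both questions for local alternatives, the regime used in power calculations.

**Our Contributions.** Let $\pi$ be the randomization probability and $\theta$ the average treatment effect. Our results identify the attainable power as
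$$
\Phi\left(\theta\sqrt{\frac{n\pi(1-\pi)}{L}}-z_\alpha\right),
$$
where $L$ is the mean squared prediction error achievable from $n+o(n)$ blinded observations.

1. We prove that no randomization-valid test exceeds this power (Theorems 3.1 and 3.2). The test may have any form, and the outcome model need not be learnable.
2. We construct a test that attains this power for any learner (Theorem 4.1). It is uniformly valid under the weak null hypothesis, without convergence or stability conditions. Tests built on blinded learners therefore form an asymptotically complete class (Corollary 4.2).
3. We give an exact finite-sample counterpart for unbiased estimators (Proposition 2.1).
4. We show that the notion of validity matters. In a simple multicentre trial, a test that is uniformly valid for i.i.d. participants strictly exceeds the bound (Theorem 5.1).

**Organization of the Paper.** Section 2 reviews the literature, introduces notation and treats unbiased estimators. Section 3 gives the bound on power and Section 4 the test that attains it. Section 5 studies the multicentre example, and Section 6 discusses limitations. All proofs are in Appendix A.

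## 2 Background

### 2.1 Relation to Prior Literature

The semiparametric theory of covariate adjustment goes back to Robins, Rotnitzky and Zhao (1994), Hahn (1998) and Tsiatis et al. (2008). Its benchmark cannot be reached uniformly over large models (Robins and Ritov, 1997), and Cytrynbaum (2026) shows that covariate-balancing designs face a similar obstacle. Klaassen (1987) proved that efficient estimation requires consistent estimation of the influence function. Theorem 3.2 can be read as a quantitative analogue for trials, covering every level of precision short of the semiparametric one.

Two papers are closest to ours in spirit. Wager et al. (2016) show that, with Gaussian covariates and linear outcome models, the variance of a regression adjustment is determined by its prediction risk. Spiess (2025) characterizes all unbiased estimators as sample-splitting procedures, such as the leave-one-out estimator of Wu and Gagnon-Bartsch (2018), and relates the choice among them to prediction. The idea that adjustment is a prediction problem is theirs, and Proposition 2.1 is a short refinement of Spiess's characterization. These results compare procedures within a restricted class. To our knowledge, no attainable bound over all valid tests was available for general models that cannot be learned.

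Results on inference with flexible learners usually assume convergence to a fixed function (Van Lancker et al., 2024; Chernozhukov et al., 2026). Dependence between folds can otherwise matter at first order. Fava (2026) handles it under stability and locality conditions, and Lei and Ding (2021) and Lu, Yang and Wang (2025) treat linear adjustment with many covariates. Sequential fitting (Luedtke and van der Laan, 2016) avoids the dependence, but trains a typical prediction on only part of the trial. Blinded adjustment gives exact tests of the strong null (Rosenbaum, 2002). Its validity under the weak null has been obtained by studentization for linear adjustment (Zhao and Ding, 2021).

Our proofs borrow four devices: the second-moment method for mixtures of likelihood ratios; the pinning argument, by which a few extra observations decorrelate a posterior (Montanari, 2008); stacking (van der Laan, Polley and Hubbard, 2007); and products of bounded bets (Waudby-Smith and Ramdas, 2024).

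### 2.2 Notation and Estimand

Participant $i=1,\dots,n$ has covariates $X_i$ and potential outcomes $Y_i(0),Y_i(1)\in[0,1]$. The covariates lie in a standard Borel space that may change with $n$. The assignments $Z_i$ are i.i.d. Bernoulli$(\pi)$, independent of all these variables, with $\pi\in(0,1)$ fixed and known. We observe $(X_i,Z_i,Y_i)$ with $Y_i=Y_i(Z_i)$, and call $W_i=(X_i,Y_i)$ the *blinded* observation. Put
$$
\sigma=\sqrt{\pi(1-\pi)},\qquad \varepsilon(z)=(z-\pi)/\sigma,\qquad \varepsilon_i=\varepsilon(Z_i).
$$
The $\varepsilon_i$ have mean zero and variance one, and $\varepsilon(1)-\varepsilon(0)=1/\sigma$.

Participants are independent, but need not be identically distributed. The estimand is
$$
\theta=\frac1n\sum_{i=1}^nE\{Y_i(1)-Y_i(0)\}.
$$
It is the population average effect for i.i.d. participants, and the sample average effect when covariates and potential outcomes are fixed. We test the weak null hypothesis $\theta\le0$ at a fixed level $\alpha\in(0,1/2)$, and write $z_\alpha=\Phi^{-1}(1-\alpha)$.

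Tests $\phi_n$ are **randomization-valid** if $\limsup_n\sup E\phi_n\le\alpha$, where the supremum is over all *fixed* covariates and potential outcomes with $\theta\le0$. This expresses that the level rests on randomization, and not on an assumption that participants were randomly sampled.

Power is evaluated at local alternatives. Fix a non-degenerate probability measure $\nu$ on $[0,1]$ and a constant $M\geq1$.

**Assumption 1 (Local alternatives).** *An alternative is a pair $\omega=(P,a)$. Here $P$ is a law of $(X,Y)$ under which $Y$ given $X=x$ has a $\nu$-density $p(y\mid x)\in[1/M,M]$. The function $a$ satisfies $|a(x,y)|\le M$, $E_P(a\mid X)=0$ and $h:=E_P(aY)\ge0$. Under $\omega$, participants are i.i.d. with $X\sim P_X$, and $Y(z)$ given $X=x$ has density*
$$
p(y\mid x)\{1+\varepsilon(z)\,a(x,y)/\sqrt n\}.
$$

Thus $P$ is the law of a blinded observation, and $h=\sigma\sqrt n\,\theta$. Both $P$ and $a$ may vary arbitrarily with $n$, and $a$ allows any pattern of local effect modification. For a binary outcome, the condition on $p$ says that success probabilities stay away from 0 and 1. Assumption 1 plays no role in the definition of validity. We write $\mathrm{Pow}(\phi_n,\omega)$ for the power at $\omega$.

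A *learner* is a measurable, possibly randomized, map from a blinded sample to a prediction function $\hat g$ with values in $[0,1]$. Define
$$
L_P(g)=E_P\{Y-g(X)\}^2,\qquad \beta(h,L)=\Phi(h/\sqrt L-z_\alpha).
$$
In $E\,\beta(h,L_P(\hat g))$, the expectation is over an i.i.d. training sample from $P$. Under Assumption 1, every $g$ has $L_P(g)\ge L_0:=\mathrm{Var}_\nu(Y)/M>0$.

### 2.3 Unbiased Covariate-Adjusted Estimation

The link with prediction is easiest to see for unbiased estimators. Given a learner, let $\hat g_{-i}$ be its fit to all blinded observations except the $i$th, and define the AIPW estimator
$$
\hat\theta_{\hat g}=\frac1{n\sigma}\sum_{i=1}^n\varepsilon_i\{Y_i-\hat g_{-i}(X_i)\}.
$$
It is always unbiased for $\theta$, because $\hat g_{-i}(X_i)$ is independent of $Z_i$.

**Proposition 2.1 (Finite-sample equivalence).** *Let $\hat\theta$ be any estimator that is unbiased for $\theta$ under every i.i.d. law. There is a learner $\hat g$, using $n-1$ observations, with the following property. Whenever the $W_i$ are i.i.d. from some $P$ and independent of the assignments,*
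$$
\mathrm{Var}(\hat\theta)\ \ge\ \mathrm{Var}(\hat\theta_{\hat g})=\frac{E\,L_P(\hat g)}{n\pi(1-\pi)} .
$$

The proof is in Appendix A.6. Most procedures are not exactly unbiased, and a variance formula does not provide a valid test. The next two sections address these points.

## 3 The Power Envelope of Model-Free Tests

Let $\Pi$ be a prior on alternatives. Draw $\omega=(P,a)$ from $\Pi$, and then draw $W,W_1,W_2,\dots$ independently from $P$. The Bayes predictor based on $k$ blinded observations is
$$
g_k(x)=E(Y\mid X=x,\,W_1,\dots,W_k).
$$

**Theorem 3.1 (Power envelope).** *Let $\phi_n$ be randomization-valid, and let $\Pi_n$ be any priors on alternatives satisfying Assumption 1. There are integers $N\in[n,n+n^{7/8}]$, which do not depend on the tests, such that*
$$
\int\mathrm{Pow}(\phi_n,\omega)\,d\Pi_n(\omega)\ \le\ E\,\beta\{h,L_P(g_N)\}+o(1).
$$
*The expectation is over $\omega\sim\Pi_n$ and the training sample.*

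The prior can be eliminated, which gives a comparison at every alternative simultaneously.

**Theorem 3.2 (Every valid test yields a learner).** *Let $\phi_n$ be randomization-valid. For each $n$, let $\Omega_n$ be a set of alternatives satisfying Assumption 1 whose covariate laws have a common dominating probability measure. There are learners $\hat g_n$, using at most $n+n^{7/8}$ blinded observations, such that*
$$
\mathrm{Pow}(\phi_n,\omega)\ \le\ E\,\beta\{h,L_P(\hat g_n)\}+o(1)\qquad\text{uniformly over }\omega\in\Omega_n .
$$

Proofs are given in Appendices A.2 and A.3. The classical least favourable null perturbs outcomes along the true residual $Y-E_P(Y\mid X)$. We construct a mixture of finite populations whose likelihood ratio perturbs them along the *leave-one-out Bayes residual*. Only about $\sqrt n$ participants in these populations respond to treatment, and their responses depend on the data of the other participants. A fixed population may have this structure, whereas an i.i.d. sample may not.

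**Efficiency considerations.** If $L_P(g_N)$ converges in probability to a constant $R$, then power $1-\gamma$ requires, to first order,
$$
n\ \ge\ \frac{(z_\alpha+z_\gamma)^2\,R}{\pi(1-\pi)\,\theta^2}.
$$
The semiparametric formula has $E\,\mathrm{Var}_P(Y\mid X)$ in place of $R$. The difference is exactly the squared error of the best available estimate of the outcome regression. At the other extreme, if the Bayes predictor does no better than the overall mean, no valid test improves on the unadjusted one.

## 4 Attaining the Envelope Using Blinded Cross-Fitting

Choose integers $K,B$ and a number $\eta$, depending only on $n$, such that $K$ divides $B$ and
$$
K\to\infty,\qquad K^3\eta\to0,\qquad B\eta^{10}\to\infty,\qquad B\le\log_2n .
$$
One choice is $K=\lfloor(\log_2n)^{1/50}\rfloor$, $\eta=K^{-4}$ and $B=K^{50}$. Put $\delta_n=4K^{-1/2}$. Take any learner that uses $n_0\le(1-\delta_n)n$ observations. If it is randomized, draw its seed once in advance.

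The test has two tolerances, $\gamma>0$ and $\kappa\in\{1/2,1/3,\dots\}$. Below we identify a set of blocks with the participants it contains.

**Step 1: Splitting.** Independently place each participant in a validation set $H$ with probability $1/(K+1)$, and otherwise in one of $B$ equally likely blocks. Group the blocks into folds $F_1,\dots,F_K$ of $B/K$ blocks each. Draw $U$ uniformly from $[0,K^{-1/2}]$, and let the set $T$ contain each block independently with probability $e^{-U}$.

**Step 2: Model fitting.** For each set $A$ of blocks with at least $n_0$ participants, let $\hat g_A$ be the learner's fit to the first $n_0$ of their blinded observations. For a set $D$ of blocks, let $\mathcal C(D)$ be the convex hull of the constant $1/2$ and the fits $\hat g_A$ with $A\subseteq D$. Let $g[D]$ minimize $\sum_{i\in H}\{Y_i-g(X_i)\}^2$ over $\mathcal C(D)$, breaking ties by the smallest Euclidean norm of the weights.

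**Step 3: Averaging.** For a set $J$ of blocks and $i\in F_k$, let $r_i^J=Y_i-g[T\setminus(F_k\cup J)](X_i)$. Define
$$
S_J=\frac1{\sqrt n}\sum_{i\notin H\cup J}\varepsilon_ir_i^J,\qquad
V_J=\frac1n\sum_{i\notin H\cup J}(\varepsilon_ir_i^J)^2 .
$$
Write $r_i,S,V$ when $J=\emptyset$. Then $S$ is a scaled cross-fitted AIPW estimator and $V$ is its variance estimate. The pair $(S_J,V_J)$ repeats the analysis without $J$.

**Step 4: Checking.** Let $E_J$ denote the average over sets $J$ that contain each block independently with probability $\eta$. Define
$$
\Lambda_c(J)=\prod_{i\in J}\Big(1+\frac{c\,\varepsilon_ir_i^J}{\eta\sqrt n}\Big).
$$
The check is passed if, for every $c\in\{\kappa,2\kappa,\dots,1/\kappa\}$,
$$
E_J\Big[\Lambda_c(J)\,1\{|S_J-S+cV|+|V_J-V|\le\kappa\}\Big]\ \ge\ (1-\kappa)\,e^{cS-c^2V/2}.\tag{1}
$$

**Step 5: Testing.** Reject if the check is passed and $S\ge z_\alpha\sqrt V+\gamma$.

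The learner is run at most $2^B\le n$ times, and no fit uses a treatment label.

### 4.1 Inference and Theoretical Properties

**Theorem 4.1 (Every learner yields a valid test).** *There are tolerances $\kappa_n,\gamma_n\to0$, not depending on the learner, for which the above test $\phi_{\hat g}$ has the following properties, uniformly over learners with $n_0\le(1-\delta_n)n$.*

*(a) $E\phi_{\hat g}\le\alpha+o(1)$, uniformly over all laws of independent participants with $\theta\le0$. This includes all fixed populations and all i.i.d. laws.*

*(b) $\mathrm{Pow}(\phi_{\hat g},\omega)\ge E\,\beta\{h,L_P(\hat g)\}-o(1)$, uniformly over alternatives satisfying Assumption 1.*

A proof is given in Appendix A.4. The product $\Lambda_c(J)$ places a large bet on a small held-out set. Its conditional mean given the remaining data does not depend on the learner. Under local alternatives, the average of these bets over $J$ reproduces the full-sample likelihood ratio on the right of (1), so the check is passed.

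Under the weak null, $S$ need not be asymptotically normal, and the check may fail. Passing it nevertheless limits how much mass the law of $S$ can have at a point, relative to points on its left. This recovers the Gaussian critical value.

**Corollary 4.2 (Blinded learners form a complete class).** *In the setting of Theorem 3.2, there are tests of the form $\phi_{\hat g}$, using $n+o(n)$ participants, whose power is at least that of $\phi_n$ minus $o(1)$, uniformly over the participant laws indexed by $\Omega_n$.*

Indeed, take the learner from Theorem 3.2, and apply Theorem 4.1 with $n'=n+o(n)$ participants, where $(1-\delta_{n'})n'\ge n+n^{7/8}$. The same participant law is then described by $a\sqrt{n'/n}$, which is bounded by $2M$ and has a value of $h$ at least as large. Taking $\hat g=g_N$ shows in the same way that the envelope in Theorem 3.1 is attained.

## 5 What Random Sampling Adds: A Multicentre Example

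Let $X$ be uniform on $d$ centres, with $n/d\to2$, and let $Y$ be binary. Under the prior, the success probabilities $p_x$ of the centres are independent and uniform on $\{0.1,0.9\}$. Fix $h>0$ and take $a(x,y)=h(y-p_x)/\{p_x(1-p_x)\}$, which gives a constant risk difference.

Let $\rho(k)$ be the Bayes risk for predicting an outcome from $k$ others in the same centre. It is non-increasing, with $\rho(0)=0.25$, $\rho(1)=0.1476$ and $\rho(k)\ge0.09$. For $N=n+o(n)$, the loss $L_P(g_N)$ converges in probability to
$$
R=\sum_{k\ge0}e^{-2}\frac{2^k}{k!}\rho(k)\approx0.141 .
$$

*Table 1. Limiting power at one-sided level 2.5%, with $h$ chosen so that the semiparametric bound gives 90%.*

| Benchmark | Residual variance | Power |
|---|---|---|
| Unadjusted test | 0.250 | 49% |
| Best randomization-valid test | 0.141 | 74% |
| Semiparametric bound | 0.090 | 90% |

**Theorem 5.1 (Random sampling buys power).** *In this example there are tests whose size is at most $\alpha+o(1)$, uniformly over all i.i.d. laws with $\theta\le0$, and whose average power converges to $\beta(h,R')$ for some $R'<R$.*

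The test, given in Appendix A.5, puts less weight on participants who are alone in their centre, and subtracts an estimated upper bound on the resulting bias. This is legitimate when being alone is an accident of sampling. By Theorem 3.1, it cannot be justified by randomization.

## 6 Discussion

For local power under randomization-based validity, choosing a covariate adjustment is equivalent to choosing a blinded predictor. Candidate methods can therefore be compared by squared prediction error before unblinding. A test that improves on the best such predictor must fail to control the Type I error in some fixed population. The results also answer, asymptotically, the two reservations of Van Lancker et al. (2024) about blinded fitting. It costs no local power, and it can be made valid under the weak null.

Several limitations remain. The envelope concerns effects of order $n^{-1/2}$, including their variation between participants. We make no claim about the best precision under large heterogeneous effects, where treatment labels can be useful. The upper bound uses the density condition in Assumption 1, and we have treated only simple randomization and bounded outcomes.

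The test in Section 4 establishes that the bound is sharp, but its tuning sequences change too slowly for use at ordinary sample sizes. A practical test with the same guarantees would be valuable. Finally, Theorem 5.1 shows that the envelope under i.i.d. validity is different, and we do not know its general form.

## Appendix A. Theoretical derivations

### A.1 Conventions and two lemmas

We prove uniform statements along arbitrary sequences of laws and learners. The constant $C$ may depend on $\pi,\alpha,M,\nu$ and on any quantity held fixed, such as $\gamma$ or $c$. For $u\in\mathbb R^n$, let
$$
\Lambda(u)=\prod_{i=1}^n(1+\varepsilon_iu_i).
$$
Under the *reference law*, with expectation $E_0$, the blinded observations are i.i.d. from $P$ and independent of $\varepsilon$. Relative to it, the alternative $\omega$ has density $\Lambda(\bar a)$, where $\bar a_i=a(W_i)/\sqrt n$.

**Lemma A.1.** *Let $\varepsilon$ be independent of $(\mathcal G,\psi,u,v)$, where $\mathcal G$ is a $\sigma$-field, $|\psi|\le C$, and $u,v$ are bounded random vectors. Let $(\psi',u',v')$ be a conditionally independent copy of $(\psi,u,v)$ given $\mathcal G$. Suppose that, for all $x\in\{u,v\}$ and $x'\in\{u',v'\}$,*

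1. $\max_i|x_ix_i'|=o_P(1)$;
2. $E\exp(2\sum_i|x_ix_i'|)=O(1)$;
3. $\langle x,x'\rangle-\langle v,v'\rangle=o_P(1)$.

*Then $E[\psi\{\Lambda(u)-\Lambda(v)\}\mid\mathcal G,\varepsilon]\to0$ in $L^2$.*

*Proof.* Averaging $\Lambda(x)\Lambda(x')$ over $\varepsilon$ gives $k(x,x')=\prod_i(1+x_ix_i')$. The squared $L^2$ norm is therefore
$$
E\big[\psi\psi'\{k(u,u')-k(u,v')-k(v,u')+k(v,v')\}\big].
$$
By conditions 1–3, each of the four products equals $e^{\langle v,v'\rangle}+o_P(1)$. By condition 2, they are uniformly integrable. ∎

The next lemma is used both for the upper bound and for its attainment.

**Lemma A.2 (Sparse hold-out).** *Consider disjoint $\mathcal G$-measurable blocks of participants, of maximal size $m=o(\eta^2n)$. Let $\tilde u,\tilde v$ have entries that are bounded by $C$ and vanish outside the blocks. Let $J$ contain each block independently with probability $\eta$, the selection being independent of $(\mathcal G,\tilde v)$. Suppose that $|\psi|\le C$, that $\varepsilon$ is independent of all these variables, and that*
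$$
E\Big[\frac1{\eta n}\sum_{i\in J}|\tilde u_i-\tilde v_i|\Big]\to0.\tag{2}
$$
*Then the conclusion of Lemma A.1 holds for $u_i=1\{i\in J\}\tilde u_i/(\eta\sqrt n)$ and $v_i=\tilde v_i/\sqrt n$.*

*Proof.* Condition 1 holds because $\eta^2n\to\infty$. For fixed $t>0$ and large $n$,
$$
E\exp\Big(\frac{t|J\cap J'|}{\eta^2n}\Big)=\prod_b\Big\{1+\eta^2\big(e^{t|b|/(\eta^2n)}-1\big)\Big\}\le e^{2t},
$$
where $b$ ranges over blocks and $|\cdot|$ counts participants. The same bound holds for $|J|/(\eta n)$. This gives condition 2.

The selection $J'$ is independent of $(J,\tilde u,\tilde v)$. Hence, by (2), replacing $\tilde u$ with $\tilde v$ changes each inner product by $o(1)$ in $L^1$. The same holds for the primed copy. After these replacements, each inner product has mean $\langle v,v'\rangle$ and variance at most $Cm/(\eta^2n)$ given $(\mathcal G,\tilde v,\tilde v')$. This gives condition 3. ∎

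### A.2 Theorem 3.1: The power envelope

In this subsection $\eta=n^{-1/4}$, the blocks are single participants, and $E_0$ includes the draw of $\omega$ from $\Pi_n$.

**Step 1: A flat stretch of the learning curve.** For a new observation $W$, let $q^{(k)}(y)=E_0\{p(y\mid X)\mid X,W_1,\dots,W_k\}$, and put
$$
e(k)=E_0\int\{p(y\mid X)-q^{(k)}(y)\}^2\,d\nu(y).
$$
This sequence is non-increasing and lies in $[0,M^2]$. Let $\Delta=\lceil2n^{3/4}\rceil$. The interval $[n,n+n^{7/8}]$ contains a diverging number of consecutive intervals of length $\Delta$. It therefore contains an $N$ with $e(N-\Delta)-e(N)\to0$. Orthogonality of martingale increments gives the following fact.

> **(F)** Suppose two $\sigma$-fields satisfy $\sigma(X,W_A)\subseteq\mathcal F\subseteq\mathcal F'\subseteq\sigma(X,W_{A'})$, where $A\subseteq A'$ index observations other than $W$, $|A|\ge N-\Delta$ and $|A'|\le N$. Then the conditional densities of $Y$ given $\mathcal F$ and given $\mathcal F'$ have expected squared $L^2(\nu)$ distance at most $e(N-\Delta)-e(N)=o(1)$.

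All these densities lie in $[1/M,M]$. Since $p\le M$, they are also close when evaluated at $Y$ itself.

Let $\mathcal G=\sigma(W_1,\dots,W_N)$. For $i\le n$, let $q_i$ be the conditional density of $Y_i$ given $X_i$ and the other $N-1$ observations. Let $r_i$ be $Y_i$ minus the mean of $q_i$, and put $\hat R=n^{-1}\sum_{i\le n}r_i^2$.

Let $J$ contain each $i\le n$ independently with probability $\eta$. Then $1\le|J|\le\Delta$, except with exponentially small probability. Let $q^J(y\mid x)$ be the predictive density based on $W_{-J}=(W_j:j\le N,\ j\notin J)$. Denote its mean by $g^J(x)$ and its variance by $\lambda^J(x)$, and put $\bar\lambda=\int\lambda^J\,dP_X\ge L_0$. By (F),
$$
E_0\Big[\frac1{\eta n}\sum_{i\in J}\big\{|q^J(Y_i\mid X_i)-q_i(Y_i)|+|Y_i-g^J(X_i)-r_i|\big\}\Big]\to0.\tag{3}
$$

**Step 2: Three measures of prediction error agree.** With $L=L_P(g_N)$, we claim that
$$
\hat R=L+o_P(1),\qquad\bar\lambda=L+o_P(1).\tag{4}
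$$
By (F), $L_P(g^J)=L+o_P(1)$. Consider $(\eta n)^{-1}\sum_{i\in J}\{Y_i-g^J(X_i)\}^2$. By Chebyshev's inequality given $(\omega,J,W_{-J})$, it equals $L_P(g^J)+o_P(1)$. By (3) and the independence of $J$ from the $r_i$, it also equals $\hat R+o_P(1)$. This proves the first claim.

For the second, write $L_P(g^J)-\bar\lambda=\int\xi\,dP$, where $\xi(x,y)=\{y-g^J(x)\}^2-\lambda^J(x)$. For two new observations $W',W''$,
$$
E_0\Big(\int\xi\,dP\Big)^2=E_0\{\xi(W')\xi(W'')\}.
$$
The function $\xi(X'',\cdot)$ integrates to zero against $q^J(\cdot\mid X'')$. By (F), conditioning also on $W'$ changes this density by $o(1)$ in $L^2$. So the last display tends to zero.

**Step 3: Least favourable populations.** Fix $\gamma>0$ and define the bounded function
$$
\tilde u(x,y)=a(x,y)-\frac{h+\gamma}{\bar\lambda}\,\frac{q^J(y\mid x)}{p(y\mid x)}\,\{y-g^J(x)\}.
$$
It satisfies $E_P(\tilde u\mid X)=0$ and $E_P(\tilde uY)=h-(h+\gamma)=-\gamma$.

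Given $(\omega,J,W_{-J})$, we generate a population of $n$ participants. For $i\notin J$, keep $X_i$ and set $Y_i(0)=Y_i(1)=Y_i$. Independently for each $i\in J$, draw $X_i\sim P_X$, and draw $Y_i(0),Y_i(1)$ from a maximal coupling of the densities
$$
p(y\mid X_i)\Big\{1+\frac{\varepsilon(z)\,\tilde u(X_i,y)}{\eta\sqrt n}\Big\},\qquad z=0,1.
$$
These are probability densities for large $n$, and $Y_i(0)\ne Y_i(1)$ with probability at most $C/(\eta\sqrt n)$. Thus $n^{-1/2}\sum_i\{Y_i(1)-Y_i(0)\}$ has conditional mean $-\gamma|J|/(\sigma\eta n)$ and conditional variance at most $C|J|/(\eta n^{3/2})$. The population therefore satisfies the null hypothesis with probability tending to one.

Now randomize this population. Relative to the reference law, the observed data have density $\Lambda(u)$, where $u_i=1\{i\in J\}\tilde u(W_i)/(\eta\sqrt n)$. Put
$$
\mu=(h+\gamma)/\sqrt{\bar\lambda},\qquad \psi=\exp(z_\alpha\mu-\mu^2/2).
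$$
Both are bounded and are determined before randomization. Applying validity to each realized population gives
$$
E_0\{\psi\,\phi_n\,\Lambda(u)\}\le\alpha E_0\psi+o(1).\tag{5}
$$

**Step 4: Simplifying the likelihood ratio.** Let $c=(h+\gamma)/L$ and $r_i^*=r_i\,q_i(Y_i)/p(Y_i\mid X_i)$. Define
$$
v_i=\{a(W_i)-c\,r_i^*\}/\sqrt n,\qquad w_i=\{a(W_i)-c\,r_i\}/\sqrt n .
$$
The test $\phi_n$ is a function of $(\mathcal G,\varepsilon)$. By (3), (4) and Lemma A.2, we may replace $u$ by $v$ in (5). We next replace $v$ by $w$.

For $i\ne j$, let $q_{i\setminus j}$ be the density of $Y_i$ given all of $W_1,\dots,W_N$ except $Y_i$ and $Y_j$. Given the same variables, the joint density of $(Y_i,Y_j)$ at the observed values is $q_{i\setminus j}(Y_i)q_j(Y_j)$. Bayes' formula gives
$$
E_0\Big\{\frac1{p(Y_i\mid X_i)}\Bigm|\mathcal G\Big\}=\frac1{q_i(Y_i)},\qquad
E_0\Big\{\frac1{p(Y_i\mid X_i)p(Y_j\mid X_j)}\Bigm|\mathcal G\Big\}=\frac1{q_{i\setminus j}(Y_i)q_j(Y_j)} .
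$$
Hence $E_0(r_i^*\mid\mathcal G)=r_i$, and
$$
\mathrm{Cov}_0(r_i^*,r_j^*\mid\mathcal G)=r_ir_j\Big\{\frac{q_i(Y_i)}{q_{i\setminus j}(Y_i)}-1\Big\}.
$$
By (F), this covariance tends to zero in $L^1$, uniformly in $i\neq j$.

Let $x'$ be a copy of $v$ or $w$, conditionally independent of $\omega$ given $\mathcal G$. Since $c$ and $\sqrt n\,x_i'$ are bounded,
$$
E_0\langle v-w,x'\rangle^2\le\frac C{n^2}\sum_{i,j\le n}E_0\big|\mathrm{Cov}_0(r_i^*,r_j^*\mid\mathcal G)\big|\to0 .
$$
Together with its mirror image, this verifies condition 3 of Lemma A.1 for $(v,w)$. The other two conditions are immediate. We conclude that
$$
E_0\{\psi\,\phi_n\,\Lambda(w)\}\le\alpha E_0\psi+o(1).\tag{6}
$$

**Step 5: The Neyman–Pearson bound.** Given $(\omega,\mathcal G,J)$, both $\Lambda(\bar a)$ and $\Lambda(w)$ are densities of product laws for $\varepsilon$. Their log ratio is
$$
\frac c{\sqrt n}\sum_i\varepsilon_ir_i-\frac1{2n}\sum_i\varepsilon_i^2\{2c\,a(W_i)r_i-c^2r_i^2\}+O(n^{-1/2}).
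$$
By (4), $c^2\hat R=\mu^2+o_P(1)$, and $\mu\ge\gamma$. By the Berry–Esseen theorem, the log ratio is asymptotically $N(\mu^2/2,\mu^2)$ under the first law and $N(-\mu^2/2,\mu^2)$ under the second. It exceeds $\log\psi$ with probability $\Phi(\mu-z_\alpha)+o_P(1)$ under the first, and $\alpha+o_P(1)$ under the second. Thus
$$
E_0\{\Lambda(\bar a)-\psi\Lambda(w)\}_+=E_0\{\Phi(\mu-z_\alpha)-\alpha\psi\}+o(1).
$$
Since $\phi_n\Lambda(\bar a)\le\psi\phi_n\Lambda(w)+\{\Lambda(\bar a)-\psi\Lambda(w)\}_+$, equations (4) and (6) give
$$
E_0\{\phi_n\Lambda(\bar a)\}\le E_0\,\beta(h+\gamma,L)+o(1)\le E_0\,\beta(h,L)+\gamma/\sqrt{L_0}+o(1).
$$
The left side is the average power. As $N$ does not depend on $\gamma$, letting $\gamma\downarrow0$ completes the proof. ∎

### A.3 Theorem 3.2: Every valid test yields a learner

We use the minimax theorem of decision theory (Strasser, 1985, Chapter 8; Le Cam, 1986, Chapter 2). Suppose the family of distributions is dominated, the action space is compact and metrizable, and the loss is bounded and lower semicontinuous in the action. Then the minimax risk over randomized rules equals the supremum of the Bayes risks over finitely supported priors.

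Let $Q_X$ dominate the covariate laws. The data are $\lfloor n+n^{7/8}\rfloor$ draws from $P$, and each $P$ is dominated by $Q_X\otimes\nu$. The action space is $\{g\in L^2(Q_X):0\le g\le1\}$ with the weak topology, which is compact and metrizable. The loss is
$$
\mathrm{Pow}(\phi_n,\omega)-\beta\{h,L_P(g)\}.
$$
On the action space, $L_P$ is convex and norm-continuous, and hence weakly lower semicontinuous. Since $h\ge0$, the loss is a non-decreasing continuous function of $L_P(g)$, so it is lower semicontinuous too.

By Theorem 3.1, the Bayes risk is at most $o(1)$ along every sequence of finitely supported priors. The minimax risk is therefore at most $o(1)$, which is the assertion. ∎

### A.4 Theorem 4.1: Every learner yields a valid test

We use the notation of Section 4. The *labels* are the allocations of participants to $H$ and to the blocks. With probability tending to one, no block has more than $2n/B$ participants.

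#### A.4.1 Stability of the stacked predictions

Let $J^*$ contain each block independently with probability $2\eta$, independently of everything else, and define
$$
D_k=\max_{J\subseteq J^*}\frac1n\sum_{i\in F_k}(r_i^J-r_i)^2 .
$$

**Lemma A.3.** *For every learner and every law of the participants, $E\,D_k\le C(\eta\sqrt K+\sqrt{B/n})=o(K^{-2})$.*

*Proof.* Let $\ell(D)=n^{-1}\sum_{i\in H}\{Y_i-g[D](X_i)\}^2$. This lies in $[0,1]$ and is non-increasing in $D$. Write $T_k=T\setminus F_k$. Since $g[T_k]$ is a projection onto a convex set that contains $g[T_k\setminus J]$, every $J\subseteq J^*$ satisfies
$$
\frac1n\sum_{i\in H}\big(g[T_k\setminus J]-g[T_k]\big)^2(X_i)\le\ell(T_k\setminus J)-\ell(T_k)\le\ell(T_k\setminus J^*)-\ell(T_k).
$$
Fix the data, labels and seed, and let $G(u)$ be the mean of $\ell(T_k)$ when $U=u$. This is a non-decreasing function from $[0,\infty)$ to $[0,1]$. Removing $J^*$ has the same effect in law as increasing $U$ by $s=-\log(1-2\eta)$. The right side above therefore has mean
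$$
\sqrt K\int_0^{K^{-1/2}}\{G(u+s)-G(u)\}\,du\le s\sqrt K .
$$

It remains to pass from $H$ to $F_k$. Condition on the data, the seed, the set $H\cup F_k$ and the labels outside that set. The generators of $\mathcal C(D)$, for all $D$ disjoint from $F_k$, are then fixed. Each member of $H\cup F_k$ belongs to $H$ with probability $1/2$, independently of the others.

For two generators $g,g'$, the difference $n^{-1}(\sum_{F_k}-\sum_H)g(X_i)g'(X_i)$ is thus a Rademacher sum with coefficients at most $1/n$. Its largest absolute value over at most $(2^B+1)^2$ pairs has mean $O(\sqrt{B/n})$. Finally, $g[T_k\setminus J]-g[T_k]$ is a linear combination of generators whose coefficients have $\ell_1$ norm at most 2. ∎

#### A.4.2 Power

Let $\mathcal G$ be generated by the blinded data, the labels, $T$ and the seed. Put $\hat R=n^{-1}\sum_{i\notin H}r_i^2$.

**The check is passed.** Work under the reference law for an arbitrary $P$, and fix $c$ and $\kappa$. The residual $r_i^J$ does not depend on whether the block of $i$ is in $J$. Lemma A.3 therefore gives
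$$
E_0\Big[\frac1{\eta n}\sum_{i\in J}|r_i^J-r_i|\Big]=E_0\Big[\frac1n\sum_{i\notin H}|r_i^J-r_i|\Big]\to0.\tag{7}
$$
By blinding, all residuals are independent of $\varepsilon$. In particular $E_0S^2\le1$. Lemma A.2, applied on the event that no block exceeds $2n/B$, yields
$$
E_J\Lambda_c(J)=\prod_{i\notin H}(1+c\,\varepsilon_ir_i/\sqrt n)+o_P(1)=e^{cS-c^2V/2}+o_P(1).
$$

Now use $\Lambda_c(J)$ as a probability density. This leaves the law of $(\mathcal G,J)$ unchanged. Given $(\mathcal G,J)$, the $\varepsilon_i$ remain independent, with mean $c\,r_i^J/(\eta\sqrt n)$ for $i\in J$ and mean zero otherwise. We have
$$
S-S_J=\frac1{\sqrt n}\sum_{i\in J}\varepsilon_ir_i+\frac1{\sqrt n}\sum_{i\notin H\cup J}\varepsilon_i(r_i-r_i^J).\tag{8}
$$
The conditional mean of (8) is $c(\eta n)^{-1}\sum_{i\in J}r_ir_i^J$, which equals $c\hat R+o_P(1)$ by (7) and Chebyshev's inequality. Its conditional variance is $o_P(1)$, by Lemma A.3 and $|J|/n=o_P(1)$. Similarly, $V$ and $V_J$ both equal $\hat R+o_P(1)$.

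Consequently the indicator in (1) removes only $o(1)$ in $L^1$ from $E_J\Lambda_c(J)$. The right side of (1) is bounded away from zero in probability. So for each fixed $\kappa$, the check is passed with probability tending to one, uniformly in $P$ and in the learner.

Choose $\kappa_n\to0$ slowly enough that this remains true and that $\kappa_n\ge1/\log n$. The latter makes all factors of $\Lambda_c(J)$ positive for large $n$. Since $E_0\Lambda(\bar a)^2\le e^{M^2}$, the check is also passed with probability tending to one under every local alternative.

**The statistic is normal.** Under $\omega$ and given $\mathcal G$, the $\varepsilon_i$ are independent with means $a(W_i)/\sqrt n$. Let $\tilde g_k=g[T\setminus F_k]$. For every function $g$, we have $E_P[a\{Y-g(X)\}]=h$. Conditioning on the labels and on everything outside one fold at a time gives
$$
\frac1n\sum_{i\notin H}a(W_i)r_i=h+o_P(1),\qquad
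\hat R=\frac1K\sum_kL_P(\tilde g_k)+o_P(1).
$$
Here the sampling errors of the $K$ folds add up to $O(K/\sqrt n)$ in $L^1$. Also $V=\hat R+o_P(1)$ and $\hat R\ge L_0-o_P(1)$. By the Berry–Esseen theorem, the power is $E\,\beta(h,\hat R)+o(1)$ for any sequence $\gamma_n\to0$.

**The prediction error is no larger than the learner's.** Let $L_k^*$ be the minimum of $L_P$ over $\mathcal C(T\setminus F_k)$. The squared residual of a convex combination is a convex combination of products $\{Y-g(X)\}\{Y-g'(X)\}$ over pairs of generators. Hoeffding's inequality on $H$ and a union bound over these pairs give $\max_k\{L_P(\tilde g_k)-L_k^*\}=o_P(1)$.

Draw $l=\lfloor\sqrt K\rfloor$ independent uniform fold indices $k_1,\dots,k_l$, and let $A=T\setminus\bigcup_jF_{k_j}$. With probability tending to one, $A$ contains at least $(1-4K^{-1/2})n\ge n_0$ participants. The set $A$ is independent of the data and the seed. On this event, $L_P(\hat g_A)$ therefore has the law of the learner's loss. It is also at least $\max_jL^*_{k_j}$.

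For one more uniform index $k_0$, exchangeability gives
$$
E\Big(\frac1K\sum_kL_k^*-\max_{1\le j\le l}L^*_{k_j}\Big)_+\le P\Big(L^*_{k_0}>\max_{1\le j\le l}L^*_{k_j}\Big)\le\frac1{l+1}.
$$
Thus $\hat R\le L_P(\hat g_A)+o_P(1)$, which proves part (b).

#### A.4.3 Validity

We prove part (a) for each fixed $\gamma>0$. The bound is uniform over laws and learners, so it then also holds for a sequence $\gamma_n$ that tends to zero slowly enough.

Let $t_i=\sigma E\{Y_i(1)-Y_i(0)\}$. Then $|t_i|\le1/2$ and $\sum_it_i\le0$. For every fixed function $g$,
$$
E[\varepsilon_i\{Y_i-g(X_i)\}]=t_i.\tag{9}
$$
For each block $b$, put
$$
\vartheta_b=\frac1{\sqrt n}\sum_{i\in b}t_i,\qquad d_b=\frac1n\sum_{i\in b}t_i^2 .
$$
Let $\vartheta=\sum_b\vartheta_b$, $d=\sum_bd_b\le1/4$ and $\zeta_b=\vartheta_b-\vartheta/B$.

**Step 1: Fixing the labels.** With probability tending to one, the labels satisfy
$$
\vartheta\le\frac\gamma2,\qquad\max_bd_b\le\frac1B,\qquad\max_b|\zeta_b|\le B^{-2/5},\qquad\Big|\sum_b\zeta_b^2-d\Big|\le B^{-2/5},\tag{10}
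$$
$$
\sum_k\{E(D_k\mid\text{labels})\}^{1/2}\le o(1).\tag{11}
$$
The first bound holds because $\vartheta$ has non-positive mean and variance at most $1/K$. The second follows from the block sizes, and the third from Bernstein's inequality given $H$. For the fourth, write
$$
\sum_b\zeta_b^2=\frac1n\sum_{i,j\notin H}t_it_j\Big(1\{i,j\text{ share a block}\}-\frac1B\Big).
$$
Given $H$, the diagonal contributes $d(1-1/B)$. The terms for distinct unordered pairs are centred and uncorrelated, with total variance $O(1/B)$. Finally, (11) follows from Lemma A.3 and the inequalities of Jensen and Markov.

It suffices to bound the rejection probability along an arbitrary deterministic sequence of such labels. Passing to a subsequence, we may assume that $\vartheta$ is bounded or tends to $-\infty$.

**Step 2: An exact change of measure.** Define
$$
\rho_b=\prod_{i\in b}\Big(1+\frac{c\,t_i}{\eta\sqrt n}\Big),\quad y_b=\eta(\rho_b-1),\quad m_c=\prod_b(1+y_b),\quad \eta_b=\frac{\eta+y_b}{1+y_b}.
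$$
The prediction functions in $r_i^J$, and the statistics $S_J$ and $V_J$, use no data from $J$. By (9), the conditional mean of $\Lambda_c(J)$ given everything but the data in $J$ is $\prod_{b\in J}\rho_b$. Hence, for every $f\ge0$,
$$
E\{\Lambda_c(J)f(S_J,V_J)\}=m_c\,E_c\,f(S_J,V_J).\tag{12}
$$
Under $E_c$, the data keep their original law, and $J$ independently contains each block $b$ with probability $\eta_b$.

Suppose that $c$ and $\vartheta$ are bounded. By (10), $\vartheta_b=O(B^{-2/5})$ and $\sum_b\vartheta_b^2=d+O(B^{-2/5})$. Taylor expansion gives, uniformly in $b$,
$$
\log\rho_b=\frac{c\vartheta_b}\eta-\frac{c^2d_b}{2\eta^2}+O(\eta^{-3}n^{-1/2}),\qquad
y_b=c\vartheta_b+\frac{c^2(\vartheta_b^2-d_b)}{2\eta}+O(B^{-6/5}\eta^{-2}).
$$
Since $B\eta^{10}\to\infty$, we obtain
$$
\sum_by_b=c\vartheta+o(1),\qquad\sum_by_b^2=c^2d+o(1),\qquad\sum_by_b\vartheta_b=cd+o(1),\qquad\max_b|y_b|=o(\eta).
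$$
As $\eta_b=\eta+(1-\eta)y_b/(1+y_b)$, it follows that
$$
m_c=\exp\{c\vartheta-c^2d/2+o(1)\},\qquad\eta_b\le2\eta,\qquad\sum_b\eta_b\vartheta_b=cd+o(1).\tag{13}
$$

The statistic $V$ is bounded. So (1), (12) and Markov's inequality give
$$
P(\text{check passed},\ S\ge x)\le Cm_1e^{-x}.\tag{14}
$$
Suppose that $\vartheta\to-\infty$. For fixed $x>0$, replace $\vartheta_b$ by the larger value $\zeta_b-x/B$ in the expansion of $\log\rho_b$. The same calculation shows that $m_1\le e^{-x+o(1)}$. Thus $m_1\to0$, and by (14) the rejection probability tends to zero. From now on, $\vartheta$ is bounded.

**Step 3: The effect of deleting $J$.** We claim that under $E_c$, for bounded $c$,
$$
S_J=S-cd+o_P(1),\qquad V_J=V+o_P(1).\tag{15}
$$
Since $\eta_b\le2\eta$, we may couple $J$ to be a subset of $J^*$. Consider the contribution of fold $k$ to the second sum in (8). Given $J$, $T$, the seed, the data outside $F_k$ and the covariates in $F_k$, it has mean zero and variance at most $n^{-1}\sum_{i\in F_k}(r_i-r_i^J)^2$. By (11), the second sum in (8) tends to zero in $L^2$.

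For the first sum, condition on one fold's complement at a time and use (9). This shows that $n^{-1/2}\sum_{i\in J}(\varepsilon_ir_i-t_i)$ has $L^2$ norm $O(K\sqrt\eta)=o(1)$. The remainder $\sum_{b\in J}\vartheta_b$ has mean $cd+o(1)$ and variance $O(\eta)$, by (13). Finally,
$$
|V_J-V|\le\frac{C|J|}n+\frac Cn\sum_{i\notin H}|r_i^J-r_i|=o_P(1).
$$
This proves (15).

**Step 4: A shift inequality.** Let $Q_n$ be the law of $(S-\vartheta,V-d)$. Let $Q_n'\le Q_n$ be the part of this law that comes from the event that the check is passed. Along a subsequence they converge vaguely to measures $Q'\le Q$ of total mass at most one. Their second coordinate stays in a compact set.

Fix $c>0$, take grid values $c_n\to c$, and let $f\ge0$ be continuous with compact support. Apply (12) with $c_n$ to $f(S_J-\vartheta+c_nd,\ V_J-d)$, and divide by $m_{c_n}$. By (15), the right side tends to $\int f\,dQ$.

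To bound the left side from below, restrict it to the event that the check is passed, and insert the indicator in (1). Write $(s,v)=(S-\vartheta,V-d)$. The argument of $f$ is then within $\kappa_n$ of $(s-c_nv,v)$. By (13),
$$
m_{c_n}^{-1}\,e^{c_nS-c_n^2V/2}=e^{c_ns-c_n^2v/2+o(1)}.
$$
Using (1) and the uniform continuity of $f$, we conclude that
$$
\int f(s-cv,v)\,e^{cs-c^2v/2}\,dQ'(s,v)\ \le\ \int f(s,v)\,dQ(s,v)\qquad\text{for all }c>0.\tag{16}
$$
This is an inequality between Radon measures, so it extends to all Borel $f\ge0$.

**Step 5: The Gaussian critical value.** Take $f=1$ in (16) and let $c\to\infty$. This gives $Q'(v\le0,\ s>0)=0$.

Let $\mathcal R=\{v>0,\ s>z_\alpha\sqrt v\}$. Apply (16) to
$$
f_c(s,v)=1\{v>0,\ s\le z_\alpha\sqrt v<s+cv\}\,\sqrt v\;\Phi'\!\Big(\frac{s+cv}{\sqrt v}\Big),
$$
and integrate over $c\in(0,\infty)$. Substitute $x=s/\sqrt v$ and $u=c\sqrt v$. On the left, the integral over $c$ is
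$$
1\{x>z_\alpha\}\int_{x-z_\alpha}^\infty\Phi'(x-u)\,du=(1-\alpha)\,1\{x>z_\alpha\}.
$$
On the right it is
$$
1\{x\le z_\alpha\}\int_{z_\alpha-x}^\infty\Phi'(x+u)\,du=\alpha\,1\{x\le z_\alpha\}.
$$
Therefore $(1-\alpha)Q'(\mathcal R)\le\alpha\{1-Q(\mathcal R)\}\le\alpha\{1-Q'(\mathcal R)\}$, that is, $Q'(\mathcal R)\le\alpha$.

Since $\vartheta\le\gamma/2$ and $V\ge\max(v,0)$, rejection implies that the check is passed and that
$$
s\ge z_\alpha\sqrt{\max(v,0)}+\gamma/2 .
$$
This closed set is contained in $\mathcal R\cup\{v\le0,\ s>0\}$. By (14), no mass of $Q_n'$ escapes to infinity within it. The portmanteau theorem bounds the upper limit of the rejection probability by $\alpha$. ∎

### A.5 Theorem 5.1: Random sampling buys power

Here $d$ again denotes the number of centres. First,
$$
L_P(g_N)=\frac1d\sum_x\big[p_x(1-p_x)+\{p_x-g_N(x)\}^2\big]
$$
has mean $E\rho\{\mathrm{Bin}(N,1/d)\}\to R$. Generate the outcomes from independent uniform variables. Changing one participant or one $p_x$ changes this loss by $O(1/n)$, so its variance is $O(1/n)$ by the Efron–Stein inequality. Thus $L_P(g_N)\to R$ in probability.

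**The test.** Let $m=n-n^{2/3}$ and $\lambda=m/d$. Use a Poisson$(m)$ number of participants. This number exceeds $n$ with vanishing probability, in which case we do not reject. We may therefore treat the centres as independent, with Poisson sizes $N_x$ of means $\lambda_x=mP(X=x)$. Define
$$
u(k)=1\{k=0\}-2e^{-\lambda/2}\,2^{-k}+e^{-\lambda}.
$$
Its mean under Poisson$(l)$ is $\bar u(l)=(e^{-l/2}-e^{-\lambda/2})^2\ge0$.

For participant $i$, let $\hat p_i$ be the posterior mean of the centre's success probability, given the other outcomes in that centre. For non-binary data, set it to $1/2$. For a constant $t>0$, put
$$
\xi_x=\sum_{i:X_i=x}\Big[\{1-t\,u(N_x-1)\}\,\varepsilon_i(Y_i-\hat p_i)-t\sigma\,u(N_x-1)\Big].
$$
Reject if $\max_xN_x\le\log n$ and $\sum_x\xi_x\ge z_\alpha(\sum_x\xi_x^2)^{1/2}+n^{0.45}$.

**Size.** Let $\tau_x\in[-1,1]$ be the average effect in centre $x$. The Poisson identity $E\{N_xu(N_x-1)\}=\lambda_x\bar u(\lambda_x)$ gives
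$$
E\xi_x=\sigma\lambda_x\{\tau_x-t\,\bar u(\lambda_x)(1+\tau_x)\}\le\sigma\lambda_x\tau_x .
$$
So $\sum_xE\xi_x\le\sigma m\theta\le0$.

If some $\lambda_x$ exceeds $2\log n$, the condition on $\max_xN_x$ fails with probability tending to one. Otherwise, $|\xi_x|\le CN_x$ implies $\sum_xE|\xi_x|^j\le Cn(\log n)^{j-1}$ for $j=3,4$. Let $s^2=\sum_x\mathrm{Var}(\xi_x)$.

- If $s\le n^{0.4}$, the rejection probability tends to zero by Chebyshev's inequality.
- If $s>n^{0.4}$, Lyapunov's condition holds and $\sum_x\xi_x^2\ge s^2\{1-o_P(1)\}$. The rejection probability is then at most $\alpha+o(1)$.

**Power.** Under the prior and the alternative, the $\xi_x$ are i.i.d., $\lambda_x=\lambda$ and $\bar u(\lambda)=0$. Hence $n^{-1/2}\sum_xE\xi_x\to h$. Second moments differ by $o(1)$ from those under the reference law. With $k\sim\text{Poisson}(2)$, and with $u$ evaluated at $\lambda=2$, this gives
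$$
\frac1n\sum_xE\xi_x^2\to R'=R-2t\,E\{u(k)\rho(k)\}+O(t^2).
$$
We have $E\,u(k)=0$, and $u(k)$ is negative only at $k=1,2$. Moreover,
$$
P(k=0)u(0)>0.054,\qquad P(k=1)u(1)+P(k=2)u(2)>-0.077.
$$
Therefore
$$
E\{u(k)\rho(k)\}=E[u(k)\{\rho(k)-0.09\}]\ge0.054\times0.16-0.077\times0.0576>0 .
$$
So $0<R'<R$ for small $t$. By the central limit theorem, the average power tends to $\beta(h,R')$. ∎

### A.6 Proposition 2.1: Finite-sample equivalence

Average $\hat\theta$ over permutations of the participants and over any auxiliary randomization. This preserves unbiasedness and does not increase the variance.

The bias of $\hat\theta$ for the sample average effect in a fixed population is then a symmetric function of the participants. It has mean zero under every finitely supported i.i.d. law. That mean is a homogeneous polynomial in the probabilities, whose coefficients are positive multiples of the values of the bias. Hence the bias is zero in every fixed population; this is the argument of Halmos (1946).

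Fix blinded data $w=(x_j,y_j)_{j\le n}$ and an index $i$. Give each participant $j\ne i$ the potential outcomes $Y_j(0)=Y_j(1)=y_j$. Let $A_z(y)$ be the mean of $\hat\theta$ over the other assignments, when participant $i$ has assignment $z$ and outcome $y$. Unbiasedness gives
$$
\pi A_1(y)+(1-\pi)A_0(y')=(y-y')/n\qquad\text{for all }y,y'.
$$
Consequently there is a number $g_i=g(x_i;w_{-i})$ such that
$$
A_1(y)=\frac{y-g_i}{n\pi},\qquad A_0(y)=-\frac{y-g_i}{n(1-\pi)}.
$$
By symmetry, the same function $g$ serves for all $i$.

When the assignments are independent of the blinded data,
$$
E(\varepsilon_i\hat\theta\mid W=w)=\sigma\{A_1(y_i)-A_0(y_i)\}=\frac{y_i-g_i}{n\sigma}.
$$
The $\varepsilon_i$ are orthonormal, so Bessel's inequality gives $E(\hat\theta^2\mid W=w)\ge\sum_i(y_i-g_i)^2/(n\sigma)^2$.

Let $\hat g$ be $g$ truncated to $[0,1]$. Truncation can only decrease the right side, which then equals $E(\hat\theta_{\hat g}^2\mid W=w)$. Both estimators have mean zero, so taking expectations proves the proposition. ∎

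## References

Chernozhukov, V., Li, J., Ni, A., Hortaçsu, A. and Zhang, B. (2026). Design-based inference with AI predictions. arXiv:2611.39336.

Cytrynbaum, M. (2026). The limits of experimental design: covariate balance beyond low dimension. arXiv:2608.18057.

Fava, B. (2026). Cross-fitting under nonregularity: normality and inference via locality. arXiv:2610.02944.

FDA (2023). *Adjusting for Covariates in Randomized Clinical Trials for Drugs and Biological Products.* Guidance for Industry.

Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. *Econometrica* 66, 315–331.

Halmos, P. R. (1946). The theory of unbiased estimation. *Annals of Mathematical Statistics* 17, 34–43.

Klaassen, C. A. J. (1987). Consistent estimation of the influence function of locally asymptotically linear estimators. *Annals of Statistics* 15, 1548–1562.

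Le Cam, L. (1986). *Asymptotic Methods in Statistical Decision Theory.* Springer.

Lei, L. and Ding, P. (2021). Regression adjustment in completely randomized experiments with a diverging number of covariates. *Biometrika* 108, 815–828.

Lu, X., Yang, F. and Wang, Y. (2025). Debiased regression adjustment in completely randomized experiments with moderately high-dimensional covariates. *Annals of Statistics* 53.

Luedtke, A. R. and van der Laan, M. J. (2016). Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy. *Annals of Statistics* 44, 713–742.

Montanari, A. (2008). Estimating random variables from random sparse observations. *European Transactions on Telecommunications* 19, 385–403.

Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Statistics in Medicine* 16, 285–319.

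Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. *Journal of the American Statistical Association* 89, 846–866.

Rosenbaum, P. R. (2002). Covariance adjustment in randomized experiments and observational studies. *Statistical Science* 17, 286–327.

Spiess, J. (2025). Optimal estimation when researcher and social preferences are misaligned. *Econometrica* 93, 1779–1810.

Strasser, H. (1985). *Mathematical Theory of Statistics.* de Gruyter.

Tsiatis, A. A., Davidian, M., Zhang, M. and Lu, X. (2008). Covariate adjustment for two-sample treatment comparisons in randomized clinical trials: a principled yet flexible approach. *Statistics in Medicine* 27, 4658–4677.

van der Laan, M. J., Polley, E. C. and Hubbard, A. E. (2007). Super learner. *Statistical Applications in Genetics and Molecular Biology* 6, Article 25.

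Van Lancker, K., Díaz, I. and Vansteelandt, S. (2024). Automated, efficient and model-free inference for randomized clinical trials via data-driven covariate adjustment. arXiv preprint.

Wager, S., Du, W., Taylor, J. and Tibshirani, R. (2016). High-dimensional regression adjustments in randomized experiments. *Proceedings of the National Academy of Sciences* 113, 12673–12678.

Waudby-Smith, I. and Ramdas, A. (2024). Estimating means of bounded random variables by betting. *Journal of the Royal Statistical Society, Series B* 86, 1–27.

Wu, E. and Gagnon-Bartsch, J. A. (2018). The LOOP estimator: adjusting for covariates in randomized experiments. *Evaluation Review* 42, 458–488.

Zhao, A. and Ding, P. (2021). Covariate-adjusted Fisher randomization tests for the average treatment effect. *Journal of Econometrics* 225, 278–294.
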